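\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Recovering an instanton \\ from its Skyrme field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inverse problem for the Atiyah--Manton construction, which
assigns to an instanton on $\R^4$ its holonomy along the lines parallel to
the time axis. We prove that every $SU(2)$ instanton with reduced spectral
curve is determined by this Skyrme field up to a translation in time, and
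that the same is true of a generic $SU(n)$ instanton. The Skyrme fields
generated by $SU(2)$ instantons of charge $k$ form a family of dimension
exactly $8k-1$. In charge two we find all pairs of instantons with the same
Skyrme field.
\end{abstract}

\section*{Introduction}

The idea that a nucleus can be described by a map $U:\R^3\to SU(2)$, whose
degree is the baryon number, is due to T. Skyrme \cite{Sk}. The solitons of
his model are known only numerically, and in order to study their dynamics
or to quantize them one has to select a finite dimensional family of such
maps.

A natural family was proposed by M. Atiyah and N. Manton \cite{AM1,AM2}.
Given a framed instanton of charge $k$ on $\R^4=\R^3\times\R$, they let
$U(x)$ be its holonomy along the line $\{x\}\times\R$, and obtained a Skyrme
field of degree $k$. Since all instantons are described by the linear data
of M. Atiyah, V. Drinfeld, N. Hitchin and Yu. Manin (ADHM) \cite{ADHM}, these
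fields can be computed efficiently. They reproduce the known Skyrmions of
charge at most $8$ to within two percent in energy, as J. Cork and C. Halcrow
have shown \cite{CH}, and they have been used to derive the nucleon-nucleon
potential \cite{HH}. The accuracy of the method was explained by
P. Sutcliffe \cite{Su}.

Framed instantons depend on $8k$ parameters, and a translation in time does
not change the holonomy. For this reason the Atiyah--Manton family is said to
have dimension $8k-1$, see for instance \cite{AS}. The count presupposes an
answer to a basic question: {\em does the holonomy forget anything else?}
To our knowledge this question has remained open, and the count has not
been proved for general $k$. One difficulty is that the holonomy is known in
closed form only for spherically symmetric fields \cite{HS}. Another is that
the linearized theory points the wrong way. To first order the field is a sum
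of contributions from the $k$ constituents of the instanton, and the time
coordinate of each one is lost on integrating.

In this paper we show that {\em an $SU(2)$ instanton whose spectral curve is
reduced is determined by its Skyrme field, among all instantons, up to a
translation in time} (Theorem \ref{main}). The hypothesis holds outside a
proper analytic subset of the moduli space, it can be checked on the Skyrme
field itself, and it cannot be omitted for any $k\ge2$. For $k=2$, the case
studied in \cite{AM2}, we determine all the fibres of the construction
(Theorem \ref{two}). We also show that {\em the Skyrme fields generated by
$SU(n)$ instantons form a family of dimension exactly $4nk-1$} (Theorem
\ref{generic}). We do not classify the coincidences among instantons with
non-reduced spectral curve when $k\ge3$.

The proof has two steps. We first continue $U$ to complex values of $x$ and
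let $x$ tend to infinity in a null direction. The limit is the transfer
function of a linear system built from the ADHM data, and R. Kalman's
uniqueness argument for minimal realizations \cite{Ka} applies to it. The
closest precedent we know for this step is the theorem of J. Hurtubise
\cite{Hu} relating the asymptotic Higgs field of a monopole to its spectral
curve. The transfer function need not detect the relative times of the
constituents. To recover them, we continue $U$ analytically along closed
paths in $\C^3$. The poles of the connection are then braided, and the
commutator term in the holonomy records their linking numbers.

\tableofcontents

%---------------------------------------------------------------

\section{Skyrme fields from ADHM data}

\subsection{Instantons and their linear data}

We start by fixing our conventions for the ADHM construction; see
\cite{DK,N} for a full account. Points of $\R^4$ are written $(x,t)$ with
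$x\in\R^3$. The dot product is extended complex bilinearly to $\C^3$, and
$\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices.

Let $V$ and $W$ be Hermitian vector spaces of dimensions $k\ge1$ and $n\ge2$.
Consider Hermitian operators $T_0$ and $T=(T_1,T_2,T_3)$ on $V$, and a linear
map $\lambda:V\otimes\C^2\to W$. Write
$\lambda^\dagger\lambda=\Lambda_0\otimes1+\sum_j\Lambda_j\otimes\sigma_j$.
We call $(T_0,T,\lambda)$ an {\em ADHM datum} if
\begin{equation}\label{adhm}
i[T_0,T_1]+i[T_2,T_3]+\Lambda_1=0,
\end{equation}
together with the two equations obtained by permuting $1,2,3$ cyclically.
For $(x,t)\in\C^3\times\C$ we set
$$ M=T_0-t+i(T-x)\cdot\sigma,\qquad M^*=T_0-t-i(T-x)\cdot\sigma, $$
$$ \Delta=\begin{pmatrix}\lambda\\ M\end{pmatrix},\qquad
   \Delta^*=\begin{pmatrix}\lambda^\dagger& M^*\end{pmatrix}. $$
At real points $\Delta^*$ is the adjoint of $\Delta$. The equations
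(\ref{adhm}) say that $\Delta^*\Delta=\xi\otimes1$, where
\begin{equation}\label{xi}
\xi(x,t)=(T_0-t)^2+\sum_j(T_j-x_j)^2+\Lambda_0 .
\end{equation}
The datum is {\em regular} if $\xi$ is invertible on $\R^4$. In that case the
bundle $\ker\Delta^*$, with the connection induced by orthogonal projection,
is an instanton of charge $k$ whose fibre at infinity is $W$. Translation in
time replaces $T_0$ by $T_0+c$, with $c\in\R$.

\paragraph{The complex form}
A {\em frame} is an oriented orthonormal basis $e_1,e_2,e_3$ of $\R^3$. It
gives a null vector $\nu=e_1+ie_2$, and every nonzero null vector is a
positive multiple of one of these. Choose an orthonormal basis $\chi,\chi'$
of $\C^2$ in which the $e_j\cdot\sigma$ are the standard Pauli matrices, so
that $\nu\cdot\sigma=2\chi\chi'^\dagger$, and define
$$ B=\nu\cdot T,\quad C=e_3\cdot T-iT_0,\quad
   I=(1\otimes\chi'^\dagger)\lambda^\dagger,\quad J=\lambda(1\otimes\chi). $$
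Then $IJ=\nu\cdot\Lambda$ and $II^\dagger-J^\dagger J=-2e_3\cdot\Lambda$,
where $\Lambda=(\Lambda_1,\Lambda_2,\Lambda_3)$, and (\ref{adhm}) is
equivalent to
\begin{equation}\label{cadhm}
[B,C]+IJ=0,\qquad [B,B^\dagger]+[C,C^\dagger]+II^\dagger-J^\dagger J=0 .
\end{equation}
Applying $\Delta$ to vectors $v\otimes\chi$, one sees that the datum is
regular if and only if no common eigenvector of $B$ and $C$ lies in $\ker J$.
Using $v\otimes\chi'$ instead, it is regular if and only if no common
eigenvector of $B^\dagger$ and $C^\dagger$ lies in $\ker I^\dagger$.

We will use the following known results. Parts 1 and 3 are in \cite{ADHM,DK},
except for the connectedness, for which see \cite{CB,N}. Part 2 is due to
S. Donaldson \cite{D}.

\begin{theorem}\label{known}
\begin{enumerate}
\item The set $\cM(n,k)$ of regular data modulo $U(V)$ is the moduli space of
framed $SU(n)$ instantons of charge $k$. It is a connected real analytic
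manifold of dimension $4nk$.
\item Fix a frame. Two regular data are equivalent under $U(V)$ if and only
if their quadruples $(B,C,I,J)$ are equivalent under $GL(V)$.
\item If $n=2$, the operators $T_0,\dots,T_3$ of a regular datum are real
symmetric matrices in some orthonormal basis of $V$.
\end{enumerate}
\end{theorem}

From now on all data are assumed to be regular.

\subsection{Holonomy along complex lines}

For $x\in\C^3$, the polynomial $P(x,t)=\det\xi(x,t)$ is monic of degree $2k$
in $t$. Let $\cZ(x)\subset\C$ be its set of roots, and put
$f=\xi^{-1}\otimes1$. The idempotent $\Pi=1-\Delta f\Delta^*$ is holomorphic
in $t\in\PP^1\setminus\cZ(x)$, and at $t=\infty$ it is the projection onto
$W$. The connection $\Pi\circ d$ on its image therefore has a monodromy
representation
$$ \rho_x:\pi_1(\PP^1\setminus\cZ(x),\infty)\longrightarrow GL(W). $$
We compose loops from right to left. Let $\ell$ be the real line, oriented
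from $-\infty$ to $+\infty$ and regarded as a loop based at $\infty$.

\begin{definition}
The Skyrme field of the datum is $U(x)=\rho_x(\ell)$, for $x\in\R^3$.
\end{definition}

The same formula defines a holomorphic function on the open set of those
$x\in\C^3$ for which $\cZ(x)\cap\R=\emptyset$. More generally, if $x$ moves
along a path and the loop $\ell$ is deformed so as to avoid $\cZ(x)$, the
monodromy along the deformed loop is the analytic continuation of $U$.

To compute, let $\iota$ be the inclusion of $W$ in $W\oplus(V\otimes\C^2)$,
and put $v=\Pi\iota=\iota-\Delta f\lambda^\dagger$ and
$v^*=\iota^\dagger\Pi$. Since $v^*\Delta=0$ and
$v^*\partial_t\Delta=\lambda fM^*$, we have
$$ v^*v=1-\lambda f\lambda^\dagger,\qquad
   v^*\partial_tv=-\lambda fM^*f\lambda^\dagger . $$
Where $v^*v$ is invertible, $v$ is a trivialization, equal to $\iota$ at
$t=\infty$. A section $vy$ is parallel if and only if $\partial_ty=\Omega y$,
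where
\begin{equation}\label{omega}
\Omega=(1-\lambda f\lambda^\dagger)^{-1}\lambda fM^*f\lambda^\dagger .
\end{equation}

The degree of $U$ is the charge of the instanton \cite{AM1}, so we only need
to compare data with the same $k$. Objects attached to a second datum will
carry a prime.

\subsection{'t Hooft data}

Let $n=2$. We say that a datum is a {\em 't Hooft datum} if, in some
orthonormal basis of $V$,
\begin{equation}\label{thooft}
T_0={\rm diag}(\tau_a),\qquad T={\rm diag}(b_a),\qquad
\lambda=g\circ\big((w_1,\dots,w_k)\otimes1\big).
\end{equation}
Here the points $(b_a,\tau_a)\in\R^4$ are distinct, the $w_a$ are positive,
and $g:\C^2\to W$ is unitary. A phase in $g$ can be absorbed in the basis.
The following characterization is standard.

\begin{lemma}\label{commuting}
If $n=2$ and $\Lambda_1=\Lambda_2=\Lambda_3=0$, the datum is a 't Hooft datum.
\end{lemma}
\begin{proof}
By (\ref{cadhm}), $[B,C]=0$ and $[B,B^\dagger]+[C,C^\dagger]=0$. Let $u$ be a
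common eigenvector of $B$ and $C$. After subtracting scalars, $Bu=Cu=0$, and
the second equation gives $|B^\dagger u|^2+|C^\dagger u|^2=0$. Thus $u$ is an
eigenvector of $T_0,\dots,T_3$. Passing to $u^\perp$ and repeating, we
diagonalize these four operators.

Since $\lambda^\dagger\lambda=\Lambda_0\otimes1$ has rank at most $2$, the
operator $\Lambda_0$ has rank at most $1$. After changing the phases of the
basis vectors, $\Lambda_0=(w_aw_b)$ with $w_a\ge0$. Regularity forces the
$w_a$ to be nonzero and the points to be distinct. Finally, $\lambda$ and
$(w_1,\dots,w_k)\otimes1$ have the same Gram matrix, so they differ by a
unitary map $g$.
\end{proof}

For a 't Hooft datum we identify $W$ with $\C^2$ by means of $g$, and put
$$ d_a=(t-\tau_a)^2+(x-b_a)\cdot(x-b_a),\qquad \psi=1+\sum_a\frac{w_a^2}{d_a}. $$
Then $\xi={\rm diag}(d_a)+(w_aw_b)$, the vector $\xi^{-1}w$ has entries
$w_a/(\psi d_a)$, and $1-\lambda f\lambda^\dagger=\psi^{-1}$. Formula
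(\ref{omega}) takes the familiar form
\begin{equation}\label{omegat}
\Omega=\frac1\psi\sum_a\frac{w_a^2}{d_a^2}\big(\tau_a-t+i(x-b_a)\cdot\sigma\big)
=\frac12\,\partial_t\log\psi-\frac i2\,\sigma\cdot\nabla_x\log\psi .
\end{equation}

%---------------------------------------------------------------

\section{Multipole moments of the Skyrme field}

\subsection{The limit in a null direction}

In this section $n$ is arbitrary. Fix a frame. For $r>0$ and
$\eta\in\C\setminus\{0\}$, consider the point
$$ x(r,\eta)=\frac12\Big(\frac{r^2}{\eta}\,\nu+\eta\,\bar\nu\Big)\in\C^3 . $$
It satisfies $x\cdot x=r^2$, and it is real when $|\eta|=r$, since
$x(r,re^{i\theta})=r(e_1\cos\theta+e_2\sin\theta)$. We put $\eps=1/r$ and
$t=rs$. At the point $(x(r,\eta),rs)$ we obtain
\begin{equation}\label{scaled}
\eps^2\xi=1+s^2-\frac B\eta-2\eps sT_0+\eps^2(K-\eta B^\dagger),
\end{equation}
where $K=\Lambda_0+T_0^2+\dots+T_3^2$, and
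$$ \eps^2M^*=\frac{i}{2\eta}\,\nu\cdot\sigma-\eps s
   +\eps^2\Big(T_0-iT\cdot\sigma+\frac{i\eta}2\,\bar\nu\cdot\sigma\Big). $$
Note that $\lambda(A\otimes\nu\cdot\sigma)\lambda^\dagger=2JAI$ for every
$A\in{\rm End}(V)$. Substituting in (\ref{omega}), we find
\begin{equation}\label{limit}
\Omega\,dt=\eps\,\frac i\eta\,J\Big(1+s^2-\frac B\eta\Big)^{-2}I\,ds+O(\eps^2).
\end{equation}
More precisely, the left hand side is a $1$-form in $s$ that is holomorphic
in $(\eps,\eta,s)$ near every point $(0,\eta,s)$ at which $1+s^2-B/\eta$ is
invertible, and (\ref{limit}) is its Taylor expansion in $\eps$. This includes
$s=\infty$, because the form is $O(s^{-3})\,ds$ there. It also depends
smoothly on the datum.

\begin{proposition}\label{moments}
Let $\eta_0>4\|B\|$. For large $r$, the function $U(x(r,\eta))$ is defined and
holomorphic on the annulus $\eta_0\le|\eta|\le r$. Moreover, for every $m\ge0$,
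\begin{equation}\label{mom}
\lim_{r\to\infty}\frac{r^{m+2}}{2\pi}\int_0^{2\pi}
U\big(x(r,re^{i\theta})\big)\,e^{i(m+1)\theta}\,d\theta
=\frac{i\pi}{2}\,\frac{(2m+1)!}{4^m(m!)^2}\,JB^mI .
\end{equation}
\end{proposition}
\begin{proof}
For real $s$ and $\eta$ in the annulus, (\ref{scaled}) gives
$$ \|\eps^2\xi-(1+s^2)\|\le\tfrac14+2\eps|s|\,\|T_0\|+\eps^2\|K\|+\eps\|B\| . $$
When $\eps$ is small, this is less than $1+s^2$ for all $s$. Hence
$\cZ(x(r,\eta))$ does not meet $\R$, which proves the first statement.

Next, integrate (\ref{limit}) along $\ell$, using
$\int_\R(a+s^2)^{-2}ds=\frac\pi2a^{-3/2}$. Uniformly on the circle
$|\eta|=\eta_0$, we get
\begin{equation}\label{Ulimit}
U(x(r,\eta))=1+\eps\,\frac{i\pi}{2\eta}\,J\Big(1-\frac B\eta\Big)^{-3/2}I+O(\eps^2).
\end{equation}
The expression under the limit in (\ref{mom}) equals
$\frac r{2\pi i}\oint U(x(r,\eta))\,\eta^m\,d\eta$, taken over $|\eta|=r$. We
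move the contour to $|\eta|=\eta_0$ and expand (\ref{Ulimit}) by the binomial
series.
\end{proof}

Thus the Skyrme field determines the {\em moments} $JB^mI$ for every frame.
The expansion (\ref{Ulimit}) can be differentiated with respect to the datum.
The same contour integral then shows that a tangent vector to $\cM(n,k)$ which
annihilates $U(x)$ for all $x\in\R^3$ also annihilates all the moments.

\subsection{Reconstruction of generic instantons}

For any nonzero null vector $\nu$, the matrix $\nu\cdot\sigma$ has rank one.
Writing it as $2\chi\tilde\chi$, with a column $\chi$ and a row $\tilde\chi$,
we extend our notation by $B=\nu\cdot T$, $J=\lambda(1\otimes\chi)$ and
$I=(1\otimes\tilde\chi)\lambda^\dagger$. Locally these can be chosen to depend
holomorphically on $\nu$. The moment $JB^mI$ is homogeneous in $\nu$, so it is
still determined by $U$.

\begin{definition}
A datum is minimal if $V=\sum_mB^mI(W)$ for every nonzero null vector $\nu$,
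and only the scalars commute with all of $T_1,T_2,T_3$.
\end{definition}

Replacing $\nu$ by $\bar\nu$ replaces $(B,I)$ by $(B^\dagger,J^\dagger)$, up to
a scalar. Hence a minimal datum also satisfies $\bigcap_m\ker JB^m=0$ for every
$\nu$.

\begin{lemma}\label{dense}
Each of the following conditions holds outside a proper real analytic subset of
$\cM(n,k)$, and hence on a dense open set:
\begin{enumerate}
\item the datum is minimal;
\item $B$ has $k$ distinct eigenvalues for some null vector $\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
The failure of each condition is expressed by polynomial equations in the real
and imaginary parts of the datum. For the spanning condition this follows by
eliminating $[\nu]$, which ranges over a projective conic. Since $\cM(n,k)$ is
connected, it is enough to give one datum that satisfies both conditions.

Let $v_1,\dots,v_k$ be an orthonormal basis of $V$, and let $S$ be the shift,
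with $Sv_a=v_{a+1}$ and $Sv_k=0$. Let $\omega_1,\omega_2\in W$ be orthonormal.
In the standard frame, the quadruple
$$ B_0=S,\qquad C_0=0,\qquad I_0=v_1\omega_1^\dagger,\qquad
   J_0=\omega_2v_k^\dagger $$
satisfies (\ref{cadhm}), and it is regular because $J_0v_k\ne0$. Every nonzero
null vector is obtained from some $\chi=(\chi_1,\chi_2)^{\rm t}\neq0$ and
$\tilde\chi=(-\chi_2,\chi_1)$, and then
$$ B=\chi_1^2S-\chi_2^2S^\dagger,\qquad I=\chi_1I_0-\chi_2J_0^\dagger . $$
If $\chi_1\ne0$, then $v_1$ lies in $I(W)$ and is cyclic for $B$. If
$\chi_1=0$, the same is true of $v_k$. Only scalars commute with $S$ and
$S^\dagger$, so the datum is minimal. For $\chi=(1,i)^{\rm t}$ the operator
$B=S+S^\dagger$ is Hermitian and has a cyclic vector, so its eigenvalues are
distinct.
\end{proof}

\begin{theorem}\label{generic}
Let $A\in\cM(n,k)$ be minimal. Every instanton with the same Skyrme field as $A$
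is a time translate of $A$. Moreover, the kernel of the differential of the map
$A\mapsto U$ at $A$ is spanned by the time translation. In particular, this map
has rank $4nk-1$ on a dense open subset of $\cM(n,k)$.
\end{theorem}
\begin{proof}
For each nonzero null vector $\nu$, define $\cC:W[z]\to V$ and
$\cO:V\to W[[z]]$ by
$$ \cC(wz^m)=B^mIw,\qquad \cO v=\sum_m(JB^mv)\,z^m . $$
Then $\cC$ is surjective, $\cO$ is injective, and $\cO\cC$ depends only on the
moments.

Suppose that $U'=U$. Then $\cO'\cC'=\cO\cC$ has rank $k$, so $\cC'$ is
surjective and $\cO'$ is injective. Therefore there is a unique $G\in GL(V)$
with $G\cC=\cC'$, and it satisfies $\cO'G=\cO$. It follows that
$$ GB=B'G,\qquad GI=I',\qquad J'G=J . $$
The operator $G$ depends only on the point $[\nu]$ of the conic
$\nu\cdot\nu=0$. It does so holomorphically, since $\cC$ locally has a
holomorphic right inverse. The conic is compact and connected, so $G$ is
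constant. Letting $\nu$ vary, we obtain
$$ GT_j=T_j'G,\qquad (G\otimes1)\lambda^\dagger=\lambda'^\dagger,\qquad
   \lambda'(G\otimes1)=\lambda \qquad (j=1,2,3). $$
Taking adjoints, we see that $(G^\dagger)^{-1}$ satisfies the same equations.
These equations imply $G\cC=\cC'$, which determines $G$. Hence $G$ is unitary,
and we may assume that $T'=T$ and $\lambda'=\lambda$. By (\ref{adhm}),
$T_0'-T_0$ commutes with $T_1,T_2,T_3$, so it is a real scalar.

Now let $\delta$ be a tangent vector with $\delta U=0$. Then
$(\delta\cO)\cC+\cO\,\delta\cC=0$, so $\delta\cC$ vanishes on $\ker\cC$. Thus
$\delta\cC=\Theta\,\cC$ for a unique $\Theta\in{\rm End}(V)$, and
$\delta\cO=-\cO\Theta$. As before $\Theta$ is independent of $\nu$, and
$$ \delta T_j=[\Theta,T_j],\qquad
   \delta\lambda^\dagger=(\Theta\otimes1)\lambda^\dagger,\qquad
   \delta\lambda=-\lambda(\Theta\otimes1)\qquad(j=1,2,3). $$
Since $-\Theta^\dagger$ satisfies the same equations, $\Theta$ is
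skew-Hermitian. After subtracting its action from $\delta$, only $\delta T_0$
remains, and this is a real scalar by the linearization of (\ref{adhm}).
\end{proof}

The moments alone cannot give much more than this. For a 't Hooft datum they are
\begin{equation}\label{tmom}
JB^mI=\tfrac12\sum_aw_a^2\,(\nu\cdot b_a)^m\;g(\nu\cdot\sigma)g^{-1},
\end{equation}
and none of the times $\tau_a$ appears.

%---------------------------------------------------------------

\section{Reconstruction of $SU(2)$ instantons}

\subsection{The spectral curve}

From now on $n=2$. Following the usage for monopoles \cite{Hi}, we make the
following definition.

\begin{definition}
The spectral curve of a datum is the curve $\det(\eta-\nu\cdot T)=0$ in the
total space of $\cO(2)$ over the conic $\{\nu\cdot\nu=0\}\simeq\PP^1$. A frame is
generic if $B$ has $k$ distinct eigenvalues.
\end{definition}

The spectral curve is reduced exactly when there is a generic frame, and the
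generic frames are then dense. By Lemma \ref{dense}, this is the case outside a
proper analytic subset of $\cM(2,k)$. A 't Hooft datum has reduced spectral
curve if and only if the points $b_a\in\R^3$ are distinct.

For a generic frame, let $\eta_1,\dots,\eta_k$ be the eigenvalues of $B$, let
$E_1,\dots,E_k$ be its spectral projections, and put
$$ N_a=JE_aI,\qquad \tau_a=\tr(E_aT_0). $$
For 't Hooft data, this agrees with our previous use of $\tau_a$.

\begin{proposition}\label{reduction}
Fix a generic frame.
\begin{enumerate}
\item Each $N_a$ is nilpotent of rank one. If the $N_a$ all commute, then
$IJ=0$.
\item If a second datum has the same Skyrme field, then the frame is generic for
it as well. After relabelling, $\eta_a'=\eta_a$ and $N_a'=N_a$.
\item If in addition $\tau_a'-\tau_a$ does not depend on $a$, then the two
instantons differ by a time translation.
\end{enumerate}
\end{proposition}
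\begin{proof}
We work in a basis of eigenvectors of $B$, as is customary for Calogero--Moser
matrices \cite{GH}. Let $\alpha_a\in W$ be the columns of $J$ and
$\beta_a\in W^*$ the rows of $I$, so that $N_a=\alpha_a\beta_a$. The first
equation of (\ref{cadhm}) reads
\begin{equation}\label{offdiag}
(\eta_a-\eta_b)\,C_{ab}+\beta_a(\alpha_b)=0 .
\end{equation}
In particular $\beta_a(\alpha_a)=0$. If $\alpha_a=0$, then $C_{ba}=0$ for
$b\ne a$, and the $a$-th basis vector is a common eigenvector of $B$ and $C$ in
$\ker J$. This contradicts regularity. Dually, $\beta_a\ne0$. Two nonzero
nilpotent $2\times2$ matrices commute if and only if they are proportional. So
if all the $N_a$ commute, then $\beta_a(\alpha_b)=0$ for all $a,b$, that is,
$IJ=0$.

If $U'=U$, Proposition \ref{moments} gives
$$ J'(\eta-B')^{-1}I'=J(\eta-B)^{-1}I=\sum_a\frac{N_a}{\eta-\eta_a}. $$
The right hand side has $k$ distinct poles, and these must be eigenvalues of
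$B'$. This proves the second statement.

For the third, note that $c=\tau_a'-\tau_a=(\tr T_0'-\tr T_0)/k$ is real. After
a time translation we may assume that $c=0$. Rescale the eigenvectors of $B'$ so
that $\alpha_a'=\alpha_a$ and $\beta_a'=\beta_a$. By (\ref{offdiag}), the
matrices $C$ and $C'$ have the same off-diagonal entries. On the diagonal,
$$ C_{aa}=\tr(E_a\,e_3\cdot T)-i\tau_a . $$
The first term is the derivative at $\zeta=0$ of the $a$-th eigenvalue of
$\nu(\zeta)\cdot T$, where $\nu(\zeta)=\nu+\zeta e_3-\zeta^2\bar\nu/4$. The vector
$\nu(\zeta)$ is null, so for small $\zeta$ the second statement shows that
$\nu(\zeta)\cdot T$ and $\nu(\zeta)\cdot T'$ have the same eigenvalues. Hence
$C_{aa}'=C_{aa}$. The two quadruples are equivalent under $GL(V)$, and Theorem
\ref{known} applies.
\end{proof}

It remains to recover the differences $\tau_a-\tau_b$.

\subsection{Braids and the monodromy of the Skyrme field}

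We need the classical description of the action of pure braids modulo triple
commutators; see \cite{Bi} for the braid groups. Let $z_1,\dots,z_N$ be distinct
points of $\C$, and let $F$ be the fundamental group of their complement in
$\PP^1$, based at $\infty$. Put $F_2=[F,F]$ and $F_3=[F,F_2]$, and let $y_p\in F$
be a positive meridian of $z_p$. A closed path in the space of ordered
configurations induces an automorphism $\beta$ of $F$. We write
${\rm lk}(p,q)$ for the winding number of $z_p-z_q$ along the path.

\begin{lemma}\label{braid}
If $\ell\in F$ is homologous to $\sum_{p\in\Sigma}y_p$, then
$$ \beta(\ell)\,\ell^{-1}\equiv
   \prod_{p\in\Sigma,\ q\notin\Sigma}[y_p,y_q]^{\pm{\rm lk}(p,q)}\pmod{F_3}, $$
with one overall sign that depends only on the orientation conventions.
\end{lemma}
\begin{proof}
Since $\beta$ acts trivially on $F/F_2$, the map $y\mapsto\beta(y)y^{-1}$ induces
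a homomorphism $F/F_2\to F_2/F_3$, which is additive in $\beta$. The winding
numbers are also additive. Hence it suffices to consider a generator of the pure
braid group, namely a full twist of a disc containing just two of the points,
$z_p$ and $z_q$. For it ${\rm lk}(p,q)=1$, and all other winding numbers vanish.

With a suitable choice of meridians, this twist conjugates $y_p$ and $y_q$ by the
boundary of the disc, and fixes the other meridians. The boundary is homologous
to $y_p+y_q$. Thus our homomorphism sends $y_p$ to $[y_p,y_q]^{\pm1}$, sends $y_q$
to the inverse element, and kills the other meridians.
\end{proof}

We return to two data with the same Skyrme field, and fix a generic frame. Choose
$\eta_0>4\max(\|B\|,\|B'\|)$ and a closed disc $D\subset\{|\eta|>\eta_0\}$. For
$\eta\in D$ put
$$ \kappa_a=(1-\eta_a/\eta)^{1/2},\qquad {\rm Re}\,\kappa_a>0 . $$
The $2k$ numbers $\pm i\kappa_a$ are distinct. By (\ref{scaled}) and first order
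perturbation theory, the eigenvalues of $\eps^2\xi$ for bounded $s$ are
$s^2+\kappa_a^2-2\eps s\tau_a+O(\eps^2)$. Hence, for $r\ge r_0$ and $\eta\in D$,
the roots of $P(x(r,\eta),t)$ are simple, and they are given by
\begin{equation}\label{roots}
t_a^\pm=r\big(\pm i\kappa_a+\eps\tau_a+O(\eps^2)\big).
\end{equation}
The roots $t_a'^\pm$ for the second datum have the same form, with $\tau'_a$ in
place of $\tau_a$.

\begin{proposition}\label{key}
Suppose that there are integers $l\ge1$ and $l'$, matrices $h_r\in GL(W)$, and a
matrix valued $1$-form $\omega$ in $s$, depending holomorphically on $\eta\in D$,
with the following properties.
\begin{enumerate}
\item For both data, $h_r\Omega h_r^{-1}dt=\eps^l\omega+O(\eps^{l+1})$, uniformly
on compact subsets of $\PP^1\setminus\{\pm i\kappa_a\}$.
\item The integrals of $\omega$ over small positive circles around
$\pm i\kappa_a$ are $\pm X_a$, where
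$$ [X_a,X_b]=\eta^{-l'}\kappa_a^{-3}\kappa_b^{-3}\,Z_{ab} $$
and the matrices $Z_{ab}$ do not depend on $\eta$.
\end{enumerate}
Then $\tau_a'-\tau_b'=\tau_a-\tau_b$ whenever $Z_{ab}\ne0$.
\end{proposition}
\begin{proof}
Consider the set of all $x\in\C^3$ for which $P(x,\cdot)$ and $P'(x,\cdot)$ both
have simple roots, together with an ordering of the roots of each. This is a
finite unramified covering of a Zariski open subset of $\C^3$. Let $Y$ be its
connected component containing the family of points
\begin{equation}\label{family}
\big(x(r,\eta),\,t_a^\pm,\,t_a'^\pm\big),\qquad r\ge r_0,\quad\eta\in D .
\end{equation}
Then $Y$ is a smooth connected algebraic variety, on which $t_a^\pm$ and
$t_a'^\pm$ are regular functions. For $a\neq b$, the functions
$$ R_{ab}=\frac{t_a^+-t_b^-}{t_b^+-t_a^-},\qquad
   R'_{ab}=\frac{t_a'^+-t_b'^-}{t_b'^+-t_a'^-} $$
are regular and nowhere zero on $Y$. We will show that they are equal when
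$Z_{ab}\ne0$.

Let $\gamma$ be a loop in $Y$, and let $n_{ab}$ and $n'_{ab}$ be the winding
numbers of $R_{ab}$ and $R'_{ab}$ along it. Join $\gamma$ to the family
(\ref{family}) by a path. The parameter space of the family is simply connected,
so we may then regard $\gamma$ as based at any of its points.

The rescaled roots $\eps t_a^\pm$ remain distinct for $0\le\eps\le1/r_0$ and
$\eta\in D$. Therefore the fundamental groups of their complements are all
identified with one group $F$, and $\gamma$ induces an automorphism $\beta$ of $F$
that does not depend on $(r,\eta)$. In the same way we obtain $\beta'$ from the
second datum.

By Proposition \ref{moments}, $x(r,\eta)$ is joined to $\R^3$ by a path along
which both $U$ and $U'$ are holomorphic. So their germs at $x=x(r,\eta)$ coincide.
Continuing these germs along $\gamma$, we find
\begin{equation}\label{equal}
\rho_x\big(\beta(\ell)\,\ell^{-1}\big)=\rho'_x\big(\beta'(\ell)\,\ell^{-1}\big).
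\end{equation}

Now fix $\eta$ and let $r\to\infty$. Each $y\in F$ is represented, for all small
$\eps$, by a fixed loop in the $s$-sphere. The first hypothesis gives
$$ h_r\rho_x(y)h_r^{-1}=1+\eps^l\oint_y\omega+O(\eps^{l+1}). $$
Consequently, after conjugation by $h_r$, a commutator $[y,y']$ is sent to
$$ 1+\eps^{2l}\Big[\oint_y\omega,\oint_{y'}\omega\Big]+O(\eps^{2l+1}), $$
and each element of $F_3$ is sent to $1+O(\eps^{3l})$. The loop $\ell$ encloses
the roots $t_a^+$ and none of the roots $t_a^-$. By Lemma \ref{braid}, the left
hand side of (\ref{equal}), conjugated by $h_r$, is
$$ 1\pm\eps^{2l}\sum_{a,b}{\rm lk}(t_a^+,t_b^-)\,[X_a,-X_b]+O(\eps^{2l+1})
  =1\mp\eps^{2l}\sum_{a<b}n_{ab}\,[X_a,X_b]+O(\eps^{2l+1}). $$
The right hand side has the same expansion with $n'_{ab}$ in place of $n_{ab}$.
Thus
$$ \sum_{a<b}(n_{ab}-n'_{ab})\,(\eta-\eta_a)^{-3/2}(\eta-\eta_b)^{-3/2}\,Z_{ab}=0
   \qquad\hbox{for all }\eta\in D . $$
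The functions $(\eta-\eta_a)^{-3/2}(\eta-\eta_b)^{-3/2}$, $a<b$, are linearly
independent, because under analytic continuation they transform by distinct
characters of $\pi_1(\C\setminus\{\eta_1,\dots,\eta_k\})$. We conclude that
$n_{ab}=n'_{ab}$ whenever $Z_{ab}\ne0$.

For such a pair, $R_{ab}/R'_{ab}$ has winding number zero along every loop in $Y$,
and this forces it to be constant. Indeed, otherwise it would be nonconstant on
some irreducible algebraic curve in $Y$. It would then vanish at one of the points
that must be added to the normalization of this curve to make it complete, and its
winding number around that point would be positive.

Finally, (\ref{roots}) gives
$$ R_{ab}=1+\frac{2\eps\,(\tau_a-\tau_b)}{i(\kappa_a+\kappa_b)}+O(\eps^2), $$
and similarly for $R'_{ab}$. So the constant is $1$, and the terms of order $\eps$
give the result.
\end{proof}

\subsection{Recovering the relative times}

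We now verify the hypotheses of Proposition \ref{key}. Assume that $U'=U$ and that
the first datum has reduced spectral curve. There are two cases.

\paragraph{Noncommuting residues}
Suppose that for some generic frame the $N_a$ do not all commute. By (\ref{limit})
and Proposition \ref{reduction}, the hypotheses hold with $l=1$, $h_r=1$ and
$$ \omega=\frac i\eta\sum_a\frac{N_a\,ds}{(s^2+\kappa_a^2)^2},\qquad
   X_a=\frac{i\pi N_a}{2\eta\kappa_a^3},\qquad
   l'=2,\qquad Z_{ab}=-\frac{\pi^2}4\,[N_a,N_b]. $$
Thus $\tau_a'-\tau_a=\tau_b'-\tau_b$ whenever $N_a$ and $N_b$ are not proportional.
If they are proportional, there is a third residue proportional to neither, and
the same equality follows. So $\tau'_a-\tau_a$ does not depend on $a$.

\paragraph{Commuting residues}
Suppose instead that the $N_a$ commute for every generic frame. By Proposition
\ref{reduction}, $\nu\cdot\Lambda=IJ=0$ and $\nu\cdot\Lambda'=I'J'=0$ for a dense
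set of frames. Hence $\Lambda=\Lambda'=0$, and both data are 't Hooft data by Lemma
\ref{commuting}.

Formula (\ref{tmom}) with $m=0$ shows that $g\sigma_jg^{-1}$ and
$g'\sigma_jg'^{-1}$ differ by a positive factor. Both have square $1$, so they are
equal, and $g^{-1}g'$ is a phase. We may therefore take $W=\C^2$ and $g=g'=1$. Fix
a generic frame. Proposition \ref{reduction} gives
$\nu\cdot b_a'=\nu\cdot b_a=\eta_a$ and $w_a'=w_a$.

Here the leading term of (\ref{limit}) is abelian, and we need a conjugation to
bring out the commutators. In the basis $\chi,\chi'$ we have
$$ \big(x(r,\eta)-b_a\big)\cdot\sigma=
\begin{pmatrix}-e_3\cdot b_a&r^2/\eta-\bar\eta_a\\ \eta-\eta_a&e_3\cdot b_a\end{pmatrix}. $$
Conjugation by $h_r={\rm diag}(1,r)$ turns this matrix into $r\,(Y_a+O(\eps))$,
where
$$ Y_a=\begin{pmatrix}0&1/\eta\\ \eta-\eta_a&0\end{pmatrix},\qquad
   [Y_a,Y_b]=\frac{\eta_a-\eta_b}\eta\begin{pmatrix}1&0\\0&-1\end{pmatrix}. $$
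Also $d_a=r^2(s^2+\kappa_a^2+O(\eps))$ and $\psi=1+O(\eps^2)$. Substituting in
(\ref{omegat}), we see that the first hypothesis holds with $l=2$ and
$$ \omega=\sum_aw_a^2\,\frac{-s+iY_a}{(s^2+\kappa_a^2)^2}\,ds . $$
As before, the form is $O(s^{-3})\,ds$ at infinity, so the expansion is valid there
too. The scalar part of $\omega$ is exact, and therefore
$$ X_a=\frac{i\pi w_a^2\,Y_a}{2\kappa_a^3},\qquad l'=1,\qquad
   Z_{ab}=-\frac{\pi^2}4\,w_a^2w_b^2\,(\eta_a-\eta_b)
   \begin{pmatrix}1&0\\0&-1\end{pmatrix}. $$
Since $Z_{ab}\ne0$ for all $a\ne b$, the difference $\tau_a'-\tau_a$ is again
independent of $a$.

In both cases the last part of Proposition \ref{reduction} applies, and we have
proved our main result.

\begin{theorem}\label{main}
Let $A$ be a framed $SU(2)$ instanton, of any charge, whose spectral curve is
reduced. A framed $SU(2)$ instanton has the same Skyrme field as $A$ if and only if
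it is a time translate of $A$.
\end{theorem}

\subsection{Hedgehogs and charge two}

A {\em hedgehog} is a 't Hooft datum in which all the points $b_a$ are equal to one
point $b$. Let us now write $r=|x-b|$. For fixed $x$ the matrices (\ref{omegat})
commute with each other, so the holonomy is an ordinary exponential, as in
\cite{AM1}:
\begin{equation}\label{hedgehog}
U(x)=g\exp\Big(-\frac i2\,\frac{d\mu}{dr}\,\frac{(x-b)\cdot\sigma}r\Big)g^{-1},
\qquad \mu(r)=\int_{-\infty}^{\infty}\log\psi\,dt .
\end{equation}
This expression is unchanged by the {\em time reversal} $\tau_a\mapsto-\tau_a$.

On the other hand, the measure $\sum_aw_a^2\delta_{\tau_a}$ is an invariant of the
instanton, since its moments are $\tr(\Lambda_0T_0^m)$. The reversed hedgehog is
thus a time translate of the original one if and only if this measure is symmetric
about some point. So for every $k\ge2$, the hypothesis of Theorem \ref{main} cannot
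be dropped. In charge two, this evident coincidence is the only one.

\begin{theorem}\label{two}
Two framed $SU(2)$ instantons of charge two have the same Skyrme field if and only
if they differ by a time translation, or they are hedgehogs that differ by time
reversal and a time translation.
\end{theorem}
\begin{proof}
Suppose first that a datum of charge two has non-reduced spectral curve. By Theorem
\ref{known} we may take the $T_j$ to be real symmetric, with trace-free parts
$p_j\sigma_1+q_j\sigma_3$ for some $p,q\in\R^3$. The discriminant of $\nu\cdot T$ is
$4\,(\nu\cdot(p+iq))\,(\nu\cdot(p-iq))$, and it vanishes on the null cone. This cone
is irreducible and spans $\C^3$, so $p=q=0$. Thus $T_1,T_2,T_3$ are scalars. Then
$\Lambda=0$ by (\ref{adhm}), and the datum is a hedgehog by Lemma \ref{commuting}.

In view of Theorem \ref{main}, it remains to compare two hedgehogs with the same
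Skyrme field. By (\ref{tmom}) they have the same $b$, and the same $g$ up to a
phase. The functions $\mu$ and $d\mu/dr$ are continuous for $r>0$ and tend to zero
at infinity, so by (\ref{hedgehog}) the two hedgehogs have the same $\mu$.

Put $u=w_1^2$ and $v=w_2^2$, and translate so that $\tau_1=-\tau_2=\tau/2\neq0$.
Then $d_1d_2\psi=t^4+c_2t^2+c_1t+c_0$, where
$$ c_2=2r^2-\frac{\tau^2}2+u+v,\qquad c_1=\tau(u-v),\qquad
   c_0=\Big(r^2+\frac{\tau^2}4\Big)\Big(r^2+\frac{\tau^2}4+u+v\Big). $$
The four roots add up to zero and form two conjugate pairs. Hence the sum of the
two roots in the upper half plane is $iy$ for some $y>0$, and integrating the
logarithm gives $\mu=2\pi(y-2r)$. In particular, the nonconstant function $y(r)$ is
determined by $U$.

The number $z=(iy)^2$ is a root of the resolvent cubic
$z^3+2c_2z^2+(c_2^2-4c_0)z-c_1^2$. Solving this equation for $r^2$, we find
$$ 4r^2=y^2-2(u+v)+\frac{(u-v)^2}{y^2}+\frac{4uv}{y^2+\tau^2}. $$
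So $U$ determines the rational function of $y$ on the right, and with it $\tau^2$,
$u+v$ and $uv$. This leaves only the sign of $\tau$ and the order of $u$ and $v$.
Changing both is a relabelling, and changing one of them is the time reversal.
\end{proof}

%---------------------------------------------------------------

\section{Consequences and further questions}

\subsection{Reading the instanton from the Skyrme field}

The hypothesis of Theorem \ref{main} is a property of $U$. Indeed, the limits
(\ref{mom}) give the rational function
$J(\eta-B)^{-1}I=\sum_mJB^mI\,\eta^{-m-1}$. By Proposition \ref{reduction}, the
spectral curve is reduced if and only if this function has $k$ distinct poles for
some frame.

Symmetric Skyrme fields are usually constructed by imposing the symmetry on the
ADHM data \cite{CH,SS}. When the spectral curve is reduced, nothing is missed in
this way. Suppose that $U$ is invariant under a rotation of $\R^3$ combined with a
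change of framing. The transformed instanton has the same Skyrme field, so it is a
time translate of the original one. It also has the same $\tr T_0$, so the two
instantons coincide.

Theorem \ref{generic} bears on the method of collective coordinates, in which the
kinetic energy of the Skyrme model is restricted to the Atiyah--Manton family. The
kinetic energy is positive on every nonzero variation of $U$. It is therefore
nondegenerate, modulo time translation, at every minimal instanton.

\subsection{Non-reduced spectral curves}

For $k\ge3$ there are instantons with non-reduced spectral curve that are not
hedgehogs. The simplest are the 't Hooft data with $b_1=b_2\ne b_3$. Theorem
\ref{main} shows that such an instanton can share its Skyrme field only with
another instanton whose spectral curve is non-reduced, but our argument does not
decide whether it does. The roots (\ref{roots}) collide in the null limit, and the
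linking numbers can no longer be separated by their dependence on $\eta$.

We know of no coincidence other than the time reversal of a hedgehog. It would be
interesting to decide whether Theorem \ref{two} holds in every charge.

\end{document}
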